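\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\Br}{\operatorname{Br}}

\title{A MODULI SPACE OF TROPICAL LINEAR SERIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a moduli space of tropical linear series of degree $d$ and rank $r$ on a metric graph, as asked for by Chang, Dupraz, Iriarte, Jensen, Karp, Payne, and Wang. We attach a canonical Pl\"ucker function to each series and use it to show that the series form a compact polyhedron with a universal family. Along the way, we bound the number of generators of a series in terms of its degree and the graph. We then define an analog of the Baker--Norine rank for this space and prove that it satisfies a Brill--Noether theorem. The dimension does not: for $r\geq 2$ and large $d$, it exceeds the Brill--Noether number on every metric graph.
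\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

The divisor theory of graphs developed from the Riemann--Roch theorems of \cite{BN07,GK08,MZ08} and the specialization lemma of \cite{Bak08}. Its Brill--Noether theory has mostly concerned the locus $W^r_d(\Gamma)$ of divisor classes of degree $d$ and rank at least $r$ on a metric graph $\Gamma$ of genus $g$. For a general chain of loops, this locus is governed by the Brill--Noether number
$$\rho=g-(r+1)(g-d+r),$$
as it is for a general algebraic curve \cite{CDPR12}.

On an algebraic curve, $W^r_d$ is the image of a finer space $G^r_d$, which parametrizes linear series that need not be complete. Tropical versions of such series were introduced in \cite{FJP,JP22,AG22}. We use the definition of \cite{CDI25}: a \textit{tropical linear series} of rank $r$ is a finitely generated tropical module of rational functions that can pass through any $r$ points and contains no $r+2$ independent functions. Problem 9.4 of \cite{CDI25} asks for a moduli space of tropical or matroidal linear series on $\Gamma$, and for a study of its geometry, including its dimension and analogs of the Baker--Norine rank. We carry this out for tropical linear series.

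Two special cases are related to known spaces. Series of rank $1$ give harmonic maps to trees \cite{JP22,AG22}, and families of such maps are studied in \cite{CD18}. Valuated matroids give series on an interval \cite{CDI25}, and are parametrized by Dressians \cite{HJJS09}. In general, however, the definition places no bound on the number of generators. It is therefore not evident that the series of given degree depend on finitely many parameters, or that a limit of series is a series.

We identify a series with its set of divisors, which is a compact subset of $\Sym^d\Gamma$. Let $G^r_d(\Gamma)$ be the set of all series of degree $d$ and rank $r$, with the topology of the Hausdorff metric. A \textit{family} over a compact polyhedron $S$ is a compact subpolyhedron of $S\times\Sym^d\Gamma$ whose fibers over $S$ belong to $G^r_d(\Gamma)$. Throughout, $d\geq r\geq 1$. In Section \ref{Sec:Moduli} we prove our main result.

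\begin{theorem}
\label{Thm:Moduli}
For every metric graph $\Gamma$, the space $G^r_d(\Gamma)$ is a compact polyhedron. It carries a family from which every family is pulled back by a unique piecewise linear map.
\end{theorem}

The construction rests on Section \ref{Sec:Plucker}, where we show that a series is determined by one symmetric function on $\Gamma^{r+1}$. This function is the counterpart of the determinant $\det(s_i(x_j))$ of a basis of an algebraic linear series. Compactness comes from the following consequence.

\begin{theorem}
\label{Thm:Generators}
Every tropical linear series of degree $d$ on $\Gamma$ is generated by at most $N$ functions, where $N$ depends only on $d$ and on the finite graph underlying $\Gamma$.
\end{theorem}

We say that a series \textit{passes through} an effective divisor $E$ if one of its divisors contains $E$. On an algebraic curve, passing through a divisor of degree $r+1$ is one condition on a series of rank $r$. When $G^r_d(\Gamma)$ is nonempty, we define its \textit{incidence rank} $\kappa^r_d(\Gamma)$ to be the largest $k$ such that, for any effective divisors $E_1,\dots,E_k$ of degree $r+1$, some member of $G^r_d(\Gamma)$ passes through every $E_j$. This is modeled on the Brill--Noether rank that Lim, Payne, and Potashnik defined for $W^r_d(\Gamma)$ in \cite{LPP12}. Section \ref{Sec:BN} proves a Brill--Noether theorem for it.

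\begin{theorem}
\label{Thm:BN}
Let $\Gamma$ be a metric graph of genus $g$. If $\rho\geq 0$, then $G^r_d(\Gamma)$ is nonempty and
$$\rho\leq\kappa^r_d(\Gamma)\leq\dim G^r_d(\Gamma).$$
In every genus there is a metric graph $\Gamma$ such that, for all $r$ and $d$, the space $G^r_d(\Gamma)$ is empty if $\rho<0$, and $\kappa^r_d(\Gamma)=\rho$ if $\rho\geq 0$.
\end{theorem}

In Section \ref{Sec:Dimension} we show that no metric graph satisfies the corresponding statement for the dimension.

\begin{theorem}
\label{Thm:Dimension}
Fix $\Gamma$ and $r$. There are constants $c,C>0$ such that, for all large $d$,
$$c\,d^{\,r}\leq\dim G^r_d(\Gamma)\leq C\,d^{\,r+1}.$$
In particular, if $r\geq 2$, then $\dim G^r_d(\Gamma)>\rho$ for all large $d$.
\end{theorem}

We do not determine the exact order of growth; see Question \ref{Quest:Growth}.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Divisors and Tropical Linear Series}

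Metric graphs are compact, connected, and have at least one edge. We write $\PL(\Gamma)$ for the continuous piecewise linear functions with integer slopes. The coefficient of $\ddiv(f)$ at a point is the sum of the incoming slopes of $f$ there. For a divisor $D$, put
$$D_f=D+\ddiv(f),\qquad R(D)=\{f\in\PL(\Gamma):D_f\geq 0\}.$$
A \textit{submodule} of $R(D)$ is a nonempty subset closed under pointwise minimum and addition of constants. We write $\langle f_1,\dots,f_k\rangle$ for the submodule consisting of the functions $\min_i(f_i+a_i)$ with $a_i\in\RR$.

The functions $f_1,\dots,f_k$ are \textit{dependent} if the $a_i$ can be chosen so that this minimum is attained at least twice at every point. Otherwise they are \textit{independent}.

\begin{lemma}\cite[Theorem~1.6]{FJP}
\label{Lem:Certificate}
The functions $f_1,\dots,f_k$ are independent if and only if there are constants $a_i$ and points $y_i\in\Gamma$ such that $f_i(y_i)+a_i<f_j(y_i)+a_j$ whenever $i\neq j$.
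\end{lemma}

\begin{definition}\cite{CDI25}
\label{Def:TLS}
A tropical linear series of degree $d$ and rank $r$ is a pair $(D,\Sigma)$, with $\deg D=d$ and $\Sigma\subseteq R(D)$ a finitely generated submodule, such that
\begin{enumerate}
\item each effective divisor $E$ of degree $r$ satisfies $D_f\geq E$ for some $f\in\Sigma$, and
\item any $r+2$ functions of $\Sigma$ are dependent.
\end{enumerate}
\end{definition}

The corresponding point of $G^r_d(\Gamma)$ is $|\Sigma|=\{D_f:f\in\Sigma\}$. Replacing $(D,\Sigma)$ by $(D+\ddiv(h),\Sigma-h)$ does not change this point, and $D$ and $|\Sigma|$ together determine $\Sigma$. The tropicalization of an algebraic linear series of rank $r$ is a tropical linear series of rank $r$ \cite[Remark~1.3 and Theorem~1.7]{CDI25}. We will also need two general facts. The first is due to Dupraz \cite{Dup25}.

\begin{lemma}\cite[Theorem~1.5]{CDI25}
\label{Lem:Pure}
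If $(D,\Sigma)$ is a tropical linear series of rank $r$, then $|\Sigma|$ has pure dimension $r$.
\end{lemma}

\begin{lemma}\cite[Section~2]{JP22}
\label{Lem:Slopes}
The functions of a tropical linear series of rank $r$ have exactly $r+1$ distinct slopes along each tangent vector.
\end{lemma}

\subsection{Semilinear Sets}

A subset of $\RR^m$ is \textit{semilinear} if it is a finite Boolean combination of affine half-spaces. A map is semilinear if its graph is. We use the following standard facts, for which see \cite{vdD98}.

Any set defined from semilinear sets by Boolean operations and quantifiers over real variables is semilinear. A semilinear set is a finite union of relatively open convex polyhedra, which can be chosen so that a given semilinear map is affine on each. The compact semilinear sets are the compact polyhedra, and the continuous semilinear maps between them are the piecewise linear maps. Semilinear surjections have semilinear sections. If all fibers of a semilinear surjection $X\to Y$ have dimension $k$, then $\dim X=\dim Y+k$. Finally, there is a uniform bound on finite fibers.

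\begin{lemma}\cite[Chapter~3]{vdD98}
\label{Lem:Uniform}
For every semilinear map there is an integer $N$ such that each finite fiber has at most $N$ points.
\end{lemma}

\subsection{Coordinates on Spaces of Functions}
\label{Subsec:Coordinates}

Fix an effective divisor $A$ of degree $n$ and a point $q\in\Gamma$. Choose a model of $\Gamma$ without loops or multiple edges whose vertices include $q$ and the support of $A$. Identify each closed edge $e$ with $[0,\ell_e]$. A \textit{box} in $\Gamma^k$ is a product of $k$ edges. The spaces $\Gamma^k$ and $\Sym^k\Gamma$ are compact polyhedra.

Let $\cC_k$ be the set of functions $F:\Gamma^k\to\RR$ whose restriction to every box is a minimum of affine functions with gradients in $\{-n,\dots,n\}^k$. For a box $Q$ and such a gradient $s$, define
$$c_{Q,s}(F)=\max_{x\in Q}\,\bigl(F(x)-s\cdot x\bigr).$$
Then
$$F(x)=\min_s\,\bigl(c_{Q,s}(F)+s\cdot x\bigr)\qquad\text{for }x\in Q.$$
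These two formulas show that the finitely many coordinates $c_{Q,s}$ embed $\cC_k$ isometrically, for the supremum norms, as a closed semilinear subset of a real vector space. They also show that evaluation is semilinear. The functions in $\cC_k$ that vanish at $(q,\dots,q)$ are uniformly bounded, so they form a compact polyhedron.

A function in $R(A)$ is concave on each edge and has slopes of absolute value at most $n$. Thus $R(A)$ is a semilinear subset of $\cC_1$. For a submodule $\Sigma\subseteq R(A)$, write
$$\Sigma_0=\{f\in\Sigma:f(q)=0\}.$$
The map $f\mapsto A_f$ is a piecewise linear homeomorphism from $R(A)_0$ onto the compact polyhedron $|A|\subseteq\Sym^n\Gamma$; see \cite{GK08}, \cite{HMY12}, and \cite[Appendix~B]{Luo18}. If $\Sigma$ is finitely generated, then $\Sigma_0$ is a compact polyhedron, because the coefficients of the generators can be taken in a bounded set.

The next lemma is a form of the equality of rank and dimension in \cite[Section~3]{CDI25} and \cite{AGG}. We include a proof for the submodules that we need.

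\begin{lemma}
\label{Lem:Dimension}
A semilinear submodule $\Sigma\subseteq R(A)$ contains $k+1$ independent functions if and only if $\dim\Sigma_0\geq k$.
\end{lemma}

\begin{proof}
Note that $\dim\Sigma=\dim\Sigma_0+1$. Given $k+1$ independent functions, choose $a_i$ and $y_i$ as in Lemma \ref{Lem:Certificate}. Evaluation at the $y_i$ shows that $(b_i)\mapsto\min_i(f_i+b_i)$ is injective near $(a_i)$. Hence $\dim\Sigma\geq k+1$.

Conversely, let $U\subseteq\Sigma$ be a relatively open simplex of dimension $k+1$. Choose $f\in U$ to maximize the number of pairs $(e,s)$ such that $f$ has slope $s$ on some open interval of the edge $e$. Pick a point $y_{e,s}$ in each of these intervals. Every $f'\in U$ near $f$ has slope $s$ at $y_{e,s}$, and by maximality it has no further slopes. So the values $f'(y_{e,s})=c_{e,s}(f')+sy_{e,s}$ are affine in $f'$ and determine $f'$. Some $k+1$ of them, taken at points $y_0,\dots,y_k$, are therefore local coordinates on $U$. For small $\epsilon>0$ there are $f_i\in U$ with $f_i(y_j)=f(y_j)-\epsilon\delta_{ij}$. These are independent by Lemma \ref{Lem:Certificate}.
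\end{proof}

\section{Tropical Linear Series are Determined by Pl\"ucker Functions}
\label{Sec:Plucker}

In this section $(A,\Sigma)$ is a tropical linear series of rank $r$, with $A$ as in Subsection \ref{Subsec:Coordinates}. We use the same symbol for a tuple $\bx=(x_1,\dots,x_r)\in\Gamma^r$ and for the divisor $x_1+\dots+x_r$.

\subsection{The Divisor Spanned by $r$ Points}

Several divisors of $|\Sigma|$ may contain a given $\bx$. We first show that there is a continuous way to choose one. Consider the compact polyhedron
$$I=\{(\bx,f)\in\Gamma^r\times\Sigma_0:A_f\geq\bx\}.$$
It projects onto $\Gamma^r$. Its projection to $\Sigma_0$ has finite fibers, so $\dim I\leq r$.

Call $(\bx,f)\in I$ \textit{free} if there are an open neighborhood $W$ of $\bx$ in the interior of a box and an affine map $\alpha:W\to\Sigma_0$ such that $\alpha(\bx)=f$ and the graph of $\alpha$ lies in $I$.

\begin{lemma}
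\label{Lem:Unique}
If $(\bx,f)$ and $(\bx,f')$ are both limits of free pairs, then $f=f'$.
\end{lemma}

\begin{proof}
Suppose not. Both functions vanish at $q$, so $h=f-f'$ is not constant. Choose
$$\min h<t_0<t_1<\max h$$
so that no $h(x_i)$ lies in $[t_0,t_1]$, and let $L=\{i:h(x_i)<t_0\}$.

Take free pairs close to $(\bx,f)$ and $(\bx,f')$. Let $\alpha:\prod W_i\to\Sigma_0$ and $\alpha':\prod W_i'\to\Sigma_0$ be their affine maps, where the $W_i$ and $W_i'$ are open intervals. If the pairs are close enough and the intervals are short enough, then every difference $\eta=\alpha(u)-\alpha'(u')$ satisfies
$$\min\eta<t_0,\qquad\max\eta>t_1,\qquad\eta<t_0\text{ on }W_i\text{ for }i\in L,\qquad\eta>t_1\text{ on }W_i'\text{ for }i\notin L.$$
Fix the coordinates $u_i$ for $i\notin L$ and $u_i'$ for $i\in L$. The remaining $r$ coordinates and a number $t\in[t_0,t_1]$ parametrize the functions
$$\theta=\min\{\alpha(u),\ \alpha'(u')+t\}\in\Sigma.$$

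We claim that the semilinear map sending these $r+1$ parameters to $\theta-\theta(q)$ has finite fibers. For $i\in L$, the function $\theta$ equals $\alpha(u)$ on $W_i$, so $u_i$ lies in the support of $A_\theta$. In the same way, $u_i'$ lies in this support for $i\notin L$. Thus $A_\theta$ leaves finitely many possibilities for $u$ and $u'$. When $u$ and $u'$ are fixed, changing $t$ changes $\theta$ where $\eta>t_1$ but not where $\eta<t_0$. This proves the claim. It follows that $\dim\Sigma_0\geq r+1$, contrary to Lemma \ref{Lem:Dimension}.
\end{proof}

Triangulate $I$ so that each simplex projects affinely into a box. Let $Z\subseteq\Gamma^r$ be the union of those images of closed simplices that have dimension less than $r$, together with all tuples having a repeated entry or an entry at a vertex. Then $Z$ is a compact polyhedron of dimension less than $r$. A pair $(\bx,f)\in I$ with $\bx\notin Z$ lies in the interior of an $r$-simplex that projects injectively, so it is free.

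\begin{proposition}
\label{Prop:Span}
There is a piecewise linear map $\sigma:\Gamma^r\to\Sigma_0$ such that $A_{\sigma(\bx)}\geq\bx$ for all $\bx$. It is symmetric and surjective. If $\bx\notin Z$, then $\sigma(\bx)$ is the only $f\in\Sigma_0$ with $A_f\geq\bx$.
\end{proposition}

\begin{proof}
The closure of the set of free pairs is a compact subset of $I$. It projects onto $\Gamma^r$ because the complement of $Z$ is dense, and it projects injectively by Lemma \ref{Lem:Unique}. Hence it is the graph of a continuous map $\sigma$, and the last assertion holds. The graph is also the closure of the part of $I$ lying over $\Gamma^r\setminus Z$, so it is semilinear. Permuting the entries of $\bx$ preserves freeness, so $\sigma$ is symmetric.

For surjectivity, choose a semilinear map $p:\Sigma_0\to\Gamma^n$ with $A_f=p_1(f)+\dots+p_n(f)$. Decompose $\Sigma_0$ into relatively open convex polyhedra, each mapped affinely into a box by $p$. On a piece of dimension $r$, the map $p$ is injective, so some $r$ of its coordinates give an affine isomorphism onto an open subset of a box in $\Gamma^r$. The inverse shows that each function of this piece belongs to a free pair. These pieces have dense union by Lemma \ref{Lem:Pure}, and the image of $\sigma$ is closed.
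\end{proof}

\subsection{Reciprocity}

The next lemma compares $\sigma(\bx,a)$ at the point $y$ with $\sigma(\bx,y)$ at the point $a$.

\begin{lemma}
\label{Lem:Reciprocity}
Let $\bx\in\Gamma^{r-1}$, and write $f_a=\sigma(\bx,a)$. For all $a,b,y,z\in\Gamma$,
$$f_a(y)-f_a(z)-f_b(y)+f_b(z)=f_y(a)-f_z(a)-f_y(b)+f_z(b).$$
\end{lemma}

\begin{proof}
Both sides are continuous, so it is enough to treat a dense set of choices. Let $P=\Sigma\cap R(A-\bx)$, a semilinear submodule, and let $Z_\bx=\{a:(\bx,a)\in Z\}$. The set of pairs $(\bx,f)\in\Gamma^{r-1}\times\Sigma_0$ with $A_f\geq\bx$ has dimension at most $r$, and $\dim Z\leq r-1$. We may therefore assume that $\dim P_0\leq 1$ and that $Z_\bx$ is finite. By Lemma \ref{Lem:Dimension}, any three functions of $P$ are dependent.

Fix $\psi\in P$. For $a$ outside $Z_\bx$ and the support of $A_\psi$, put
$$u_a=f_a-\psi-\min(f_a-\psi).$$
It suffices to prove that $u_a(b)=u_b(a)$ for any two such points.

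Near $a$, the function $\psi$ is affine and $f_a$ bends. Hence $u_a$ is not constant on any neighborhood of $a$. Moreover, $u_a$ attains its maximum at $a$. Indeed, if $u_a(a)<t<\max u_a$, then $\psi+\min(u_a,t)$ lies in $P$, bends at $a$, and does not differ from $f_a$ by a constant. This contradicts the last assertion of Proposition \ref{Prop:Span}.

Since $\psi,f_a,f_b$ are dependent, there are $s,t\in\RR$ such that
$$\min(u_a-s,\,0)=\min(u_b-t,\,0)=\min(u_a-s,\,u_b-t).$$
Taking minima over $\Gamma$ shows that either $s=t>0$, or $s,t\leq 0$. In the second case the three functions vanish, and so does $\min(u_a,u_b)$. In both cases there is $m\geq 0$ with
$$\min(u_a,u_b)=\min(u_a,m)=\min(u_b,m).$$
Call this function $v$. If $u_b(a)>m$, then $v=m<u_b$ near $a$, which forces $u_a=m$ near $a$. We have excluded this. Therefore
$$u_b(a)=v(a)=\min(\max u_a,\,m)=\max v.$$
By symmetry, $u_a(b)=\max v$ as well.
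\end{proof}

\subsection{The Pl\"ucker Function}

\begin{theorem}
\label{Thm:Plucker}
There is a symmetric function $\Delta\in\cC_{r+1}$, with $\Delta(q,\dots,q)=0$, such that
\begin{equation}
\label{Eq:Plucker}
\Delta(\bx,\cdot)\in\Sigma\quad\text{and}\quad A+\ddiv\Delta(\bx,\cdot)\geq\bx
\end{equation}
for all $\bx\in\Gamma^r$. It determines the series:
$$\Sigma=\{\Delta(\bx,\cdot)+t:\bx\in\Gamma^r,\ t\in\RR\}.$$
Any continuous symmetric function on $\Gamma^{r+1}$ that satisfies \eqref{Eq:Plucker} for a dense set of $\bx$ differs from $\Delta$ by a constant.
\end{theorem}

We call $\Delta$ the \textit{Pl\"ucker function} of $\Sigma$.

\begin{proof}
A \textit{move} in $\Gamma^{r+1}$ changes one entry from $a$ to $b$. Give it the weight $\sigma(\bx)(b)-\sigma(\bx)(a)$, where $\bx$ consists of the other $r$ entries. By Lemma \ref{Lem:Reciprocity}, exchanging two consecutive moves in different positions preserves their total weight. Any closed sequence of moves can be rearranged so that the moves in each position are consecutive, and then its weights telescope to zero. So there is a unique function $\Delta$, vanishing at $(q,\dots,q)$, whose change under each move is the weight of that move. Explicitly,
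$$\Delta(x_0,\dots,x_r)=\sum_{i=0}^r\sigma(x_0,\dots,x_{i-1},q,\dots,q)(x_i).$$
This function is piecewise linear, and it is symmetric by uniqueness. Since $\Delta(\bx,\cdot)-\sigma(\bx)$ is constant, Proposition \ref{Prop:Span} gives \eqref{Eq:Plucker} and the description of $\Sigma$.

We check that $\Delta\in\cC_{r+1}$. On a box, $\Delta$ is concave in each variable separately, with integer slopes in $[-n,n]$. Across a wall between two domains of linearity, its gradient jumps by a multiple of the normal vector. Some coordinate direction is transverse to the wall, and concavity in that direction implies concavity across the wall. So $\Delta$ is concave along generic segments of the box, and hence along all segments. It is therefore the minimum of its affine pieces.

Finally, let $F$ be a function as in the last assertion. By Proposition \ref{Prop:Span}, we have $F(\bx,\cdot)-F(\bx,q)=\sigma(\bx)$ for a dense set of $\bx$, and so for all $\bx$. As $F$ is symmetric, it changes by the same amount as $\Delta$ under every move.
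\end{proof}

\begin{corollary}
\label{Cor:Maximal}
If $(A,\Sigma)$ and $(A,\Sigma')$ are tropical linear series of the same rank and $\Sigma\subseteq\Sigma'$, then $\Sigma=\Sigma'$.
\end{corollary}

\begin{proof}
The Pl\"ucker function of $\Sigma$ satisfies \eqref{Eq:Plucker} for $\Sigma'$, so the two Pl\"ucker functions agree.
\end{proof}

\begin{example}
\label{Ex:Interval}
Let $\Gamma=[0,1]$, let $q=0$, and let $A=2q$. The functions $0$ and $y$ generate a series of rank $1$ in which every divisor contains $q$. For $x>0$, the only function of $\Sigma_0$ whose divisor contains $x$ is $y\mapsto\min(x,y)$. Thus $\Delta(x,y)=\min(x,y)$, and among all the divisors containing $q$, the map $\sigma$ selects $2q$.
\end{example}

\section{Tropical Linear Series Form a Compact Polyhedron}
\label{Sec:Moduli}

We first place all series of degree $d$ inside a single module. A \textit{break divisor} consists of one point on each of the $g$ closed edges outside some spanning tree. The break divisors form a compact polyhedron $\Br\subseteq\Sym^g\Gamma$, and every class of degree $g$ contains exactly one of them \cite{MZ08}, \cite[Theorem~1.1]{ABKS14}.

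In this section we take $A=(d+g)q$. Each point of $G^r_d(\Gamma)$ is then represented by a unique series $(A-B,\Sigma)$ with $B\in\Br$. The pair $(A,\Sigma)$ is also a tropical linear series of rank $r$, so it has a Pl\"ucker function $\Delta$. By Theorem \ref{Thm:Plucker}, the map
$$\iota:G^r_d(\Gamma)\to\Br\times\,\cC_{r+1},\qquad|\Sigma|\mapsto(B,\Delta)$$
is injective.

\subsection{Bounding the Number of Generators}

A member $f$ of a set of functions $\Sigma$ is \textit{extremal} if $f=\min(f',f'')$ with $f',f''\in\Sigma$ implies $f=f'$ or $f=f''$. The following standard fact goes back to \cite{HMY12} in the case of $R(D)$.

\begin{lemma}
\label{Lem:Extremal}
A finitely generated submodule has finitely many extremals up to addition of constants, and they generate it.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be a minimal generating set. An extremal $\min_i(f_i+a_i)$ equals one of the terms $f_i+a_i$, which gives finiteness. Suppose that $f_1=\min(f',f'')$ with $f',f''\neq f_1$, and write $f'=\min_i(f_i+a_i)$. Since $f_1\leq f'\leq f_1+a_1$ and $f'\neq f_1$, we have $a_1>0$. The same holds for $f''$. Hence $f_1$ is a tropical combination of $f_2,\dots,f_k$, contrary to minimality. So every $f_i$ is extremal.
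\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Generators}]
For an arbitrary $F\in\cC_{r+1}$, let $\Sigma_F=\{F(\bx,\cdot)+t:\bx\in\Gamma^r,\ t\in\RR\}\subseteq\cC_1$. The set
$$\{(F,f):f\text{ is an extremal of }\Sigma_F\text{ and }f(q)=0\}$$
is defined by quantifiers over semilinear sets, so it is semilinear. It remains semilinear when the edge lengths are treated as additional variables, since they enter only as the endpoints of the intervals $[0,\ell_e]$. Apply Lemma \ref{Lem:Uniform} to the projection that forgets $f$. We obtain a bound $N$, independent of $F$ and of the edge lengths, on the size of every finite fiber.

If $F$ is the Pl\"ucker function of a tropical linear series $\Sigma$, then $\Sigma_F=\Sigma$. By Lemma \ref{Lem:Extremal}, the fiber over $F$ is finite and generates $\Sigma$. As $r\leq d$, one value of $N$ works for all ranks.
\end{proof}

\subsection{The Moduli Space and Its Universal Family}

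With $N$ as in Theorem \ref{Thm:Generators}, let
$$T\subseteq\Br\times\,(R(A)_0)^N$$
be the set of tuples $(B,f_1,\dots,f_N)$ for which $(A-B,\langle f_1,\dots,f_N\rangle)$ is a tropical linear series of rank $r$. The natural map $\pi:T\to G^r_d(\Gamma)$ is surjective.

\begin{lemma}
\label{Lem:Compact}
The set $T$ is a compact polyhedron, and $\pi$ is continuous.
\end{lemma}

\begin{proof}
The conditions of Definition \ref{Def:TLS} involve only quantifiers over points of $\Gamma$ and real coefficients, so $T$ is semilinear. The estimate
\begin{equation}
\label{Eq:Lipschitz}
\bigl\|\min_i(f_i+a_i)-\min_i(f_i'+a_i)\bigr\|_\infty\leq\max_i\|f_i-f_i'\|_\infty
\end{equation}
shows that $\langle f_1,\dots,f_N\rangle_0$ varies continuously in the Hausdorff metric. The map $(B,f)\mapsto A_f-B$ is uniformly continuous on the compact set of pairs with $f\in R(A)_0$ and $A_f\geq B$. Hence $\pi$ is continuous.

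It remains to show that $T$ is closed. Consider a sequence in $T$ with modules $\Sigma^j$ and break divisors $B^j$, converging to a tuple with module $\Sigma$ and break divisor $B$. The inequalities $A_{f_i}\geq B$ hold in the limit, so $\Sigma\subseteq R(A-B)$. Given an effective $E$ of degree $r$, choose $h^j\in\Sigma^j_0$ with $A_{h^j}\geq B^j+E$. A subsequence converges to some $h\in\Sigma_0$, and $A_h\geq B+E$. This is condition (1). If $\Sigma$ had $r+2$ independent functions, then by \eqref{Eq:Lipschitz} the strict inequalities of Lemma \ref{Lem:Certificate} would also hold for $r+2$ functions of $\Sigma^j$, for large $j$. This proves condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Moduli}]
By Theorem \ref{Thm:Plucker}, the Pl\"ucker function of a point of $T$ is the unique symmetric element of $\cC_{r+1}$ that vanishes at $(q,\dots,q)$ and satisfies \eqref{Eq:Plucker} for all $\bx$. These conditions are semilinear and closed. So the graph of $\iota\circ\pi$ is a compact polyhedron, and $\iota\circ\pi$ is piecewise linear. Its image is a compact polyhedron.

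The map $\pi$ is a continuous surjection from a compact space to a Hausdorff space. Hence $G^r_d(\Gamma)$ is compact, and $\pi$ is a quotient map. It follows that $\iota$ is continuous, and so is a homeomorphism onto its image. We use $\iota$ to regard $G^r_d(\Gamma)$ as a polyhedron.

Let $\mathcal U\subseteq G^r_d(\Gamma)\times\Sym^d\Gamma$ be the image of $G^r_d(\Gamma)\times\Gamma^r$ under the piecewise linear map
$$\bigl((B,\Delta),\bx\bigr)\mapsto\bigl((B,\Delta),\ A-B+\ddiv\Delta(\bx,\cdot)\bigr).$$
This is a compact polyhedron whose fiber over $|\Sigma|$ is $|\Sigma|$.

Now let $\mathcal D$ be a family over $S$. The only map that can pull $\mathcal U$ back to $\mathcal D$ is $s\mapsto\mathcal D_s$. Its graph is defined by the equality of a fiber of $\mathcal D$ with a fiber of $\mathcal U$, so it is semilinear. To prove continuity, let $s_j\to s$, and let $P\in G^r_d(\Gamma)$ be the limit of a subsequence of the $\mathcal D_{s_j}$. Because $\mathcal D$ is closed, $P\subseteq\mathcal D_s$. These two series have the same divisor class, so Corollary \ref{Cor:Maximal} gives $P=\mathcal D_s$. Since $G^r_d(\Gamma)$ is compact, $\mathcal D_{s_j}\to\mathcal D_s$.
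\end{proof}

The universal property shows that the piecewise linear structure on $G^r_d(\Gamma)$ does not depend on the point $q$ or on the model.

\section{The Incidence Rank Satisfies a Brill--Noether Theorem}
\label{Sec:BN}

We prove Theorem \ref{Thm:BN} in three steps.

\begin{lemma}
\label{Lem:RankDim}
If $G^r_d(\Gamma)$ is nonempty, then $\kappa^r_d(\Gamma)\leq\dim G^r_d(\Gamma)$.
\end{lemma}

\begin{proof}
Consider the tuples $(P,E_1,\dots,E_k)$ in which $P\in G^r_d(\Gamma)$ passes through each $E_j\in\Sym^{r+1}\Gamma$. By Theorem \ref{Thm:Moduli} they form a semilinear set. Each $P$ has dimension $r$, and a divisor has finitely many effective subdivisors. So this set has dimension at most $\dim G^r_d(\Gamma)+kr$. If it projects onto $(\Sym^{r+1}\Gamma)^k$, then its dimension is at least $k(r+1)$.
\end{proof}

\begin{proposition}
\label{Prop:Existence}
If $\rho\geq 0$, then $G^r_d(\Gamma)$ is nonempty and $\kappa^r_d(\Gamma)\geq\rho$.
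\end{proposition}

\begin{proof}
Let $K$ be a complete algebraically closed valued field of characteristic zero with value group $\RR$. There is a smooth projective curve $X$ of genus $g$ over $K$ with skeleton $\Gamma$ \cite[Section~3]{ABBR15}, and $X(K)$ retracts onto $\Gamma$. Given $E_1,\dots,E_\rho$ of degree $r+1$, lift them to effective divisors $\widetilde E_j$ on $X$.

We recall the construction of $G^r_d(X)$ from \cite[Chapter~IV]{ACGH85}. Let $H$ be an effective divisor of large degree. Let $\mathcal L$ be a Poincar\'e bundle on $X\times\Pic^d(X)$ that is trivial along $\{p\}\times\Pic^d(X)$ for some point $p$, and let $\mathcal E$ be the pushforward of $\mathcal L(H)$ to $\Pic^d(X)$. Then $G^r_d(X)$ is closed in the Grassmann bundle of $(r+1)$-dimensional subspaces of $\mathcal E$. It is nonempty of dimension at least $\rho$ by the existence theorem \cite[Chapter~V]{ACGH85}.

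The bundle $\mathcal E^\vee$ is ample \cite[Section~2]{FL81}, and so is $\bigwedge^{r+1}\mathcal E^\vee$. By the Pl\"ucker embedding, $\det\mathcal S^\vee$ is ample, where $\mathcal S$ is the tautological subbundle. Let $\mathcal F_j$ be the pushforward of the restriction of $\mathcal L$ to $\widetilde E_j\times\Pic^d(X)$. It has rank $r+1$ and a filtration by algebraically trivial line bundles. On $G^r_d(X)$, the determinant of the evaluation map $\mathcal S\to\mathcal F_j$ is therefore a section of an ample line bundle.

These $\rho$ sections have a common zero. It is a linear series that has, for each $j$, a divisor containing $\widetilde E_j$. Its tropicalization passes through every $E_j$.
\end{proof}

For the upper bound we use Pflueger's Brill--Noether theorem for marked chains of loops, in the following form.

\begin{lemma}\cite{Pfl17}
\label{Lem:Marked}
Let $\Gamma_0$ be a chain of $g$ loops with general edge lengths, and let $v$ be a general point of its last loop. Let $D$ be a divisor of degree $d$, and let $a_0<\dots<a_r$ be integers such that $D-a_iv$ has rank at least $r-i$ for all $i$. Then
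$$\sum_{i=0}^r\max(0,\ g-d+r+a_i-i)\leq g.$$
\end{lemma}

For $g=0$ we take $\Gamma_0=\{v\}$, and the inequality follows by comparing degrees. The next proof is a tropical version of the ramification count of Eisenbud and Harris \cite{EH86}; slopes are used in a similar way in \cite{FJP}.

\begin{proposition}
\label{Prop:Upper}
Let $\Gamma$ be obtained from $\Gamma_0$ by attaching a segment $[0,1]$ at $0=v$. If $G^r_d(\Gamma)$ is nonempty, then $\kappa^r_d(\Gamma)\leq\rho$.
\end{proposition}

\begin{proof}
Let $k=\kappa^r_d(\Gamma)$. Choose $0=t_0<\dots<t_k<1$, and let $E_j$ consist of $r+1$ distinct points of $(t_{j-1},t_j)$. Let $(D,\Sigma)$ pass through all the $E_j$. We may take $D$ to be supported on $\Gamma_0$. Then every $f\in\Sigma$ is concave on the segment, and its slopes there are nonnegative because $D_f(1)\geq 0$.

For $t\in[0,1)$, let $s_0(t)<\dots<s_r(t)$ be the rightward slopes of $\Sigma$ at $t$, as in Lemma \ref{Lem:Slopes}. They are the slopes of the generators, so they are constant on $[t,t+\delta)$ for small $\delta$. If $f\in\Sigma$ bends at $i$ points of $(t,t+\delta)$, then its rightward slope at $t$ is at least $s_i(t)$, and its slope after these points is at most $s_{r-i}(t)$.

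Let $t<t'$. Some $f\in\Sigma$ bends at $r-i$ points just after $t$ and at $i$ points just after $t'$. Its concavity gives $s_i(t')\leq s_i(t)$. So each $s_i$ is nonincreasing. A function whose divisor contains $E_j$ has at least $r+2$ slopes on $(t_{j-1},t_j)$, so the $s_i$ are not all constant on that interval. Since $s_i(t_k)\geq i$, we obtain
\begin{equation}
\label{Eq:Weight}
\sum_{i=0}^r\bigl(s_i(0)-i\bigr)\geq k.
\end{equation}

Let $E$ be an effective divisor of degree $r-i$ on $\Gamma_0$. Choose $f\in\Sigma$ such that $D_f$ contains $E$ and $i$ distinct points just after $0$. Its slope from $v$ into the segment is at least $s_i(0)$, so on $\Gamma_0$ we have
$$D+\ddiv(f|_{\Gamma_0})\geq E+s_i(0)v.$$
Thus $D-s_i(0)v$ has rank at least $r-i$ on $\Gamma_0$. Lemma \ref{Lem:Marked} and \eqref{Eq:Weight} give $(r+1)(g-d+r)+k\leq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:BN}]
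The first assertion follows from Lemma \ref{Lem:RankDim} and Proposition \ref{Prop:Existence}. For the graph of Proposition \ref{Prop:Upper}, nonemptiness implies $0\leq\kappa^r_d(\Gamma)\leq\rho$. This gives the second assertion.
\end{proof}

\section{Failure of the Expected Dimension}
\label{Sec:Dimension}

We construct large families of series from valuated matroids \cite{DW92}. For our purposes, a \textit{valuated matroid} is a real function $\mu$ on the $(r+1)$-subsets of $\{0,\dots,m\}$ such that, whenever $|U|=r+2$ and $|V|=r$, the minimum
\begin{equation}
\label{Eq:Matroid}
\min_{s\in U\setminus V}\bigl(\mu(U\setminus s)+\mu(V\cup s)\bigr)
\end{equation}
is attained at least twice.

Fix $\varphi\in\PL(\Gamma)$ with no zero slope, for example the distance from a point. Fix an effective divisor $A_0$ with $\varphi\in R(A_0)$. Let $\Sigma_\mu$ be generated by the functions
$$f_V=\min_{s\notin V}\bigl(\mu(V\cup s)+s\varphi\bigr),\qquad|V|=r.$$
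On an interval, this construction comes from \cite[Section~6]{CDI25}.

\begin{lemma}
\label{Lem:Matroid}
If $D\geq mA_0$, then $(D,\Sigma_\mu)$ is a tropical linear series of rank $r$. Up to a constant, its Pl\"ucker function is
$$F_\mu(x_0,\dots,x_r)=\min\Bigl(\mu(\{s_0,\dots,s_r\})+\sum_{i=0}^rs_i\varphi(x_i)\Bigr),$$
where the minimum is over tuples of distinct elements of $\{0,\dots,m\}$.
\end{lemma}

\begin{proof}
We have $s\varphi\in R(D)$ for $0\leq s\leq m$, so $\Sigma_\mu\subseteq R(D)$. The function $F_\mu(\cdot,x_1,\dots,x_r)$ is a tropical combination of the $f_V$. When $x_0=x_i$, exchanging $s_0$ and $s_i$ in a minimizing tuple gives another minimizing tuple. So this function bends at $x_i$, provided that $\varphi$ is affine near $x_i$. This proves condition (1) of Definition \ref{Def:TLS} for a dense set of divisors, and compactness gives it for all.

Every function of $\Sigma_\mu$ has the form $\min_s(y_s+s\varphi)$, where $y_s=\min_{V\not\ni s}(\mu(V\cup s)+a_V)$. By \eqref{Eq:Matroid}, for $|U|=r+2$ the minimum
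\begin{equation}
\label{Eq:Circuit}
\min_{s\in U}\bigl(\mu(U\setminus s)+y_s\bigr)
\end{equation}
is attained at least twice. Suppose that $r+2$ functions, given by vectors $y^0,\dots,y^{r+1}$, are independent. Absorb the constants of Lemma \ref{Lem:Certificate} into the $y^j$. Let $s_j$ be a minimizing index for the $j$th function at the $j$th point of that lemma. Then $y^j_{s_j}<y^i_{s_j}$ for $i\neq j$, so the $s_j$ form a set $U$ of size $r+2$. Choose $j$ to minimize $\mu(U\setminus s_j)+y^j_{s_j}$. For the vector $y^j$, the minimum \eqref{Eq:Circuit} is attained only at $s_j$. This contradiction proves condition (2).

The last assertion now follows from Theorem \ref{Thm:Plucker}, applied with $A=D$.
\end{proof}

\begin{example}
Continuing Example \ref{Ex:Interval}, we compute $G^1_2([0,1])$. A Pl\"ucker function $\Delta$ is symmetric and concave, has gradients in $\{0,1,2\}^2$, and bends along the whole diagonal. It has no affine piece with gradient $(s,s)$, since the domain of that piece would be convex and symmetric, and its interior would meet the diagonal. For $x\geq y$, it follows that
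$$\Delta(x,y)=y+\min\{\alpha+\beta,\ \beta+y,\ x+y\},$$
where $\beta=\Delta(1,0)$ and $\alpha=\Delta(1,1)-\Delta(1,0)-1$ both lie in $[0,1]$. Conversely, every such pair arises from Lemma \ref{Lem:Matroid}, with $\varphi(x)=x$ and with $\mu$ taking the values $\alpha+\beta,\ \beta,\ 0$ on $\{0,1\},\{0,2\},\{1,2\}$. So $G^1_2([0,1])$ is a square. Its dimension is $\rho=2$.
\end{example}

In higher rank we use the sparse paving construction that gives large cones in Dressians \cite{HJJS09,JS17}, together with the codes of Graham and Sloane \cite{GS80}.

\begin{proof}[Proof of Theorem \ref{Thm:Dimension}]
If the model used in Section \ref{Sec:Moduli} has $b$ edges, then $\cC_{r+1}$ has $b^{r+1}(2d+2g+1)^{r+1}$ coordinates. Since $\dim\Br=g$, the embedding $\iota$ gives the upper bound.

For the lower bound, let $m=\lfloor d/\deg A_0\rfloor$, and assume $m\geq r+1$. Fix $D\geq mA_0$ of degree $d$. Sort the $(r+1)$-subsets of $\{0,\dots,m\}$ by their sum modulo $m+1$, and let $\mathcal H$ be a largest class. Then
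$$|\mathcal H|\geq\frac{1}{m+1}\binom{m+1}{r+1},$$
and no two members of $\mathcal H$ share $r$ elements. After adding a constant to $\varphi$, choose $\lambda>0$ so that the image of $\varphi$ contains $[-2\lambda m,0]$. For $\nu\in[0,\lambda/2]^{\mathcal H}$, extended by zero to the other subsets, define
$$\mu(S)=\nu(S)+\lambda\sum_{s\in S}s^2.$$

We check that $\mu$ is a valuated matroid. The sums of squares contribute equally to all terms of \eqref{Eq:Matroid}, so it is enough to consider $\nu$. If $|U\setminus V|=2$, the two terms are equal. In general, at most one $s$ has $U\setminus s\in\mathcal H$, and at most one $s'$ has $V\cup s'\in\mathcal H$. If $|U\setminus V|\geq 4$, at least two terms therefore vanish. If $|U\setminus V|=3$ and both $s$ and $s'$ exist in $U\setminus V$, then $s=s'$, since otherwise $U\setminus s$ and $V\cup s'$ would share exactly $r$ elements. So two terms vanish in this case too.

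By Lemma \ref{Lem:Matroid}, the series $(D,\Sigma_\mu)$ form a family over the cube $[0,\lambda/2]^{\mathcal H}$. We show that its members are distinct. Given $S=\{s_0,\dots,s_r\}$, choose points with $\varphi(x_i)=-2\lambda s_i$. Then
$$F_\mu(x_0,\dots,x_r)+\lambda\sum_is_i^2=\min\Bigl(\nu(\{s_0',\dots,s_r'\})+\lambda\sum_i(s_i'-s_i)^2\Bigr)=\nu(S),$$
because every tuple $(s_i')\neq(s_i)$ contributes at least $\lambda$. Thus the Pl\"ucker function determines $\nu$ up to a constant. Some $(r+1)$-subset lies outside $\mathcal H$, which fixes the constant.

By Theorem \ref{Thm:Moduli}, the cube embeds piecewise linearly in $G^r_d(\Gamma)$. Hence $\dim G^r_d(\Gamma)\geq|\mathcal H|\geq c\,d^{\,r}$ for large $d$. Since $\rho$ is linear in $d$, the last assertion follows.
\end{proof}

The two bounds differ by a factor of order $d$, which leaves the following question.

\begin{question}
\label{Quest:Growth}
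For fixed $\Gamma$ and $r$, is $\dim G^r_d(\Gamma)=O(d^{\,r})$?
\end{question}

\end{document}
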